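\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\p}[1]{\bigskip\noindent\textbf{#1.}}

\title{Galois sections of the generic curve of a given reduction type}
\author{Claude}
\date{Autonomous unpublished manuscript}

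\begin{document}

\begin{abstract}
The tropical section conjecture of Li, Litt, Salter and Srinivasan predicts that the generic curve with stable reduction graph $\Gamma$ has no Galois section. In characteristic zero we decide the conjecture for every graph. A section exists exactly when $\Aut(\Gamma)$ fixes a half-edge, or fixes a vertex of genus at most one that satisfies a coprimality condition. Thus the conjecture fails in every genus, but it holds whenever $\Aut(\Gamma)$ fixes no vertex.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, let $\Gamma$ be a stable graph of genus $g\ge3$, and let $Z_\Gamma\subset\overline{\M}_{g,k}$ be the stratum of stable curves with dual graph $\Gamma$. Complete the local ring of the coarse moduli space at the generic point of this stratum, and call the fraction field $K_\Gamma$. The universal curve gives a smooth projective curve $X_\Gamma$ over $K_\Gamma$, the \emph{generic curve of reduction type} $\Gamma$. Write $\Pi$ for its geometric \'etale fundamental group and $G_L$ for the absolute Galois group of a field $L$. There is an exact sequence
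\begin{equation}\label{eqn:main}
1\to\Pi\to\pi_1(X_\Gamma)\to G_{K_\Gamma}\to1.
\end{equation}
Li, Litt, Salter and Srinivasan proposed the following analogue of Grothendieck's section conjecture \cite[Conj.\ 1.2.1]{LLSS}.

\begin{conjecture}[Tropical section conjecture]\label{conj}
For every $k$ and $\Gamma$, the sequence \eqref{eqn:main} does not split.
\end{conjecture}

In characteristic zero they obstruct splittings for several families of symmetric graphs. These include the cycle of $g-1$ vertices of genus one, and trees with an involution that fixes no vertex. When $\Gamma$ has no edges, $X_\Gamma$ is the generic curve of genus $g$, which was first treated by Hain \cite{Hain}.

We compare \eqref{eqn:main} with the sequences attached to the components of the special fiber. Let $A=\Aut(\Gamma)$. This group acts on vertices and half-edges and preserves the genus of each vertex. The normal bundle of $Z_\Gamma$ has one coordinate hyperplane for each edge. Let $\N$ be the complement of these hyperplanes, and let $F$ be the function field of $\N$. A vertex $v$ fixed by $A$ determines a smooth projective curve $C_v$ over $F$, with marked points indexed by the half-edges at $v$. Let $C_v^\circ$ be the complement of the marked points.

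\begin{mainthm}\label{thm:main}
Assume $k$ has characteristic zero. The sequence \eqref{eqn:main} splits if and only if $A$ fixes a vertex $v$ for which $\pi_1(C_v^\circ)\to G_F$ splits.
\end{mainthm}

Our second result says which vertices have this property.

\begin{theorem}\label{thm:vertex}
Assume $k$ has characteristic zero. Let $v$ be a vertex of genus $h$ fixed by $A$, and let $n_1,\dots,n_m$ be the sizes of the $A$-orbits of half-edges at $v$. The following are equivalent.
\begin{enumerate}
\item[(a)] The map $\pi_1(C_v^\circ)\to G_F$ splits.
\item[(b)] The curve $C_v$ has an $F$-rational point.
\item[(c)] Either some $n_j$ equals $1$, or $h\le1$ and $\gcd(2h-2,n_1,\dots,n_m)=1$.
\end{enumerate}
\end{theorem}

Together the two theorems settle Conjecture \ref{conj} for every graph.

\begin{corollary}\label{cor:main}
Assume $k$ has characteristic zero. The sequence \eqref{eqn:main} splits if and only if $\Aut(\Gamma)$ fixes one of the following:
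\begin{enumerate}
\item a half-edge;
\item a vertex of genus $0$ at which some orbit of half-edges has odd size;
\item a vertex of genus $1$ at which the sizes of the orbits of half-edges have greatest common divisor $1$.
\end{enumerate}
For all other graphs the tropical section conjecture is true.
\end{corollary}

Among the boundary divisors, the conjecture holds for $\Delta_0$ and $\Delta_{g/2}$ and fails for $\Delta_h$ with $0<h<g/2$. In particular it fails in every genus. For a zero-dimensional stratum, that is, a trivalent graph with all vertices of genus $0$, it holds if and only if $\Aut(\Gamma)$ fixes no vertex.

\p{Connection to rational points}
The splittings in case (1) are concentrated at a node and need not come from rational points. For example, for $\Delta_h$ with $3\le h<g/2$ the curve $X_\Gamma$ has no rational point, by the argument of \cite[Rmk.\ 1.2.2]{LLSS}.

Components of small genus can produce rational points. Let $\Gamma$ be a triangle with vertices of genus $1,2,3$. The generic stable curve of this type has no automorphisms. Its genus one component has two rational nodes $p,q$, hence also the smooth rational point $2p-q$, which lifts to $X_\Gamma$ by Hensel's lemma. So Conjecture \ref{conj} is false over every field. This is all that we prove in positive characteristic.

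The triangle shows that two statements in the arXiv version of \cite{LLSS} need an extra hypothesis. One is the assertion in Remark 1.2.2 that no $X_\Gamma$ has a rational point. The other is Theorem 1.3.1, which is stated for all contractions of the cycles and trees above. The triangle is a contraction of the hexagon, and the contraction destroys the symmetry. For the cycles and trees themselves, and for the graph without edges, Corollary \ref{cor:main} agrees with \cite{LLSS}. Our proofs do not rely on results of that paper.

\p{Previous work and proof techniques}
The proof of Theorem \ref{thm:vertex} adapts an idea of Chen and Tshishiku \cite{CT}. They start from the Birman extension with its kernel abelianized, whose Euler class was studied by Morita \cite{Morita}. They map it to the mapping class group of a circle bundle of Euler number $\kappa$, and show that this map is multiplication by $\kappa$ on the kernel. Their splitting problem then becomes a question about the multiples of one class.

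In our setting a hypothetical section produces a map from the abelianized extension to itself. This map is again multiplication by a scalar $\kappa\in\Z_\ell$ on the kernel, so the Euler class satisfies $eu=\kappa\,eu$. The scalar is a sum of contributions from the marked points, and symmetry forces it to be divisible by $\ell$. In genus at least two the last step needs a cup product relation, modeled on the quadratic relations in \cite{Hain}. See also \cite{LW} for recent work on generic pointed curves. The class $eu$ is the obstruction $o_1$ of \cite{LLSS}, and we follow that paper in detecting it on pairs of commuting elements.

For Theorem \ref{thm:main} we let a section act on a profinite Bass--Serre tree. Fixed point theorems of this kind are due to Pop--Stix \cite{PS} and Hoshi--Mochizuki \cite{HM4}. They use the arithmetic of the base field, such as a cyclotomic character with large image, and this is unavailable when $k=\mathbb C$. We show instead that a section with no fixed point gives a character of a group of mapping classes that is nonzero on exactly one Dehn twist. The lantern and chain relations leave a single possibility for such a character, which we exclude directly.

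\p{Section outline}
In \S\ref{sec:background} we recall facts about degenerating curves and profinite trees. We prove Theorem \ref{thm:main} in \S\ref{sec:main}. Theorem \ref{thm:vertex} is proved in \S\ref{sec:euler}, which is independent of \S\ref{sec:main}.

\section{Degenerating curves and their fundamental groups}\label{sec:background}

From now on all fields have characteristic zero, and homomorphisms and cohomology of profinite groups are continuous.

\subsection{Sections and specialization}\label{sec:sections}

A \emph{section} of a smooth geometrically connected curve $Y/L$ is a splitting of $\pi_1(Y)\to G_L$. If $Y$ is hyperbolic, its geometric fundamental group $\Pi_Y$ has trivial center. In that case $\pi_1(Y)$ is the pullback of $\Aut(\Pi_Y)$ along the outer action $G_L\to\Out(\Pi_Y)$, and a section is a lift of the outer action to $\Aut(\Pi_Y)$.

Sections persist under field extensions and push forward under morphisms. The map $G_{L((x))}\to G_L$ splits, by adjoining compatible roots of $x$. Hence $Y$ has a section if and only if $Y_{L((x))}$ does. In particular a rational point on the smooth compactification of $Y$ gives a section of $Y$. For a point at infinity this is Deligne's tangential section.

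For a projective curve $C/L$ and a prime $\ell$, put $\Lambda=\Pi_C^{\mathrm{ab}}\otimes\Z_\ell$. Pushing out $\pi_1(C)$ gives an extension
\begin{equation}\label{eqn:ab}
1\to\Lambda\to\E\to G_L\to1,
\end{equation}
whose Euler class we denote by $eu(C)\in H^2(G_L;\Lambda)$. It vanishes if $C$ has a section.

\begin{lemma}\label{lem:special}
Let $B$ be a smooth connected variety over an algebraically closed field $k$. Let $Y\to B$ be the complement of an \'etale divisor in a smooth projective family of curves, and let $b\in B(L)$ for a field $L\supset k$. If the generic fiber has a section, so does $Y_b$. If the divisor is empty and $eu$ vanishes for the generic fiber, then $eu(Y_b)=0$.
\end{lemma}

\begin{proof}
The completed local ring of $B_L$ at $b$ is $L[[x_1,\dots,x_d]]$, so $k(B)$ embeds in $L'=L((x_1))\cdots((x_d))$. By the specialization theorem \cite[Exp.\ XIII]{SGA1}, the extension $\pi_1(Y_{L'})$ is the pullback of $\pi_1(Y_b)$ along $G_{L'}\to G_L$. This last map splits.
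\end{proof}

\subsection{\boldmath The monodromy of $X_\Gamma$}\label{sec:monodromy}

Let $S$ be a closed oriented surface of genus $g$, and let $E$ be a multicurve on $S$ with dual graph $\Gamma$. We identify the curves of $E$ with the edges of $\Gamma$ and write $S_v$ for the components of $S\setminus E$. The group $\Pi$ is the profinite completion of $\pi_1(S)$. The closure $\Pi_v$ of $\pi_1(S_v)$ in $\Pi$ is the profinite completion of $\pi_1(S_v)$. It has trivial center and is its own normalizer \cite[\S1]{Mochizuki}. Hence an outer automorphism of $\Pi$ that preserves the conjugacy class of $\Pi_v$ induces an outer automorphism of $\Pi_v$.

Let $D<\Mod(S)$ be the stabilizer of $E$. It surjects onto $A$. Let $\overline D$ be its closure in $\Out(\Pi)$, and write $T_c$ for the Dehn twist about a curve $c$. The next proposition is a form of the standard description of monodromy near a boundary stratum.

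\begin{proposition}\label{prop:monodromy}
There are an inclusion $F\subset K_\Gamma$ and a homomorphism $\rho:G_F\to\Out(\Pi)$ with the following properties.
\begin{enumerate}
\item The outer action for $X_\Gamma$ is the composite of $G_{K_\Gamma}\to G_F$ with $\rho$.
\item If $A$ fixes $v$, then $\rho$ preserves the conjugacy class of $\Pi_v$ and induces the outer action for $C_v^\circ$.
\item Suppose $k$ is algebraically closed, and let $E_1,\dots,E_r$ be the $A$-orbits of edges. Then $K_\Gamma$ embeds in a field with absolute Galois group $\widehat\Z^r\times G_F$. The resulting outer action on $\Pi$ extends $\rho$, has image $\overline D$, and sends the $i$th generator of $\widehat\Z^r$ to $\prod_{e\in E_i}T_e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the complete local ring that defines $K_\Gamma$. The pullback of $\overline\M_g$ to $\mathcal O$ has the form $[\Spec R/H]$, where $R$ is a complete regular local ring and $H$ is a finite group with $R^H=\mathcal O$. The action is faithful because $g\ge3$. After enlarging $R$ and $H$, the smoothing parameters $t_e$ of the nodes form a regular system of parameters of $R$.

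Choose a coefficient field of $\mathcal O$ containing $k$. Its algebraic closure $F_1$ in $R$ is an $H$-stable coefficient field of $R$. By averaging, we may choose the $t_e$ so that $H$ permutes the lines $F_1t_e$. Then $R=F_1[[t_e:e\in E]]$, and the generic fiber of $\N\to Z_\Gamma$ is $[\Spec F_1[t_e^{\pm1}:e\in E]/H]$. Therefore
\[F=F_1(t_e:e\in E)^H\subset K_\Gamma.\]

Give $\overline\M_g$ and the universal curve their standard log structures, and give $Z_\Gamma$ the induced one. See \cite{Illusie} for log fundamental groups. By log purity, $\pi_1(\M_g)=\pi_1^{\log}(\overline\M_g)$. By Abhyankar's lemma, the fundamental group of $[\Spec R[1/\prod t_e]/H]$ is the log fundamental group of $[\Spec F_1/H]$. So $G_{K_\Gamma}\to\pi_1(\M_g)$ factors through $\pi_1^{\log}(Z_\Gamma)$. The normal bundle with its coordinate hyperplanes induces the same log structure on $Z_\Gamma$, so $\pi_1^{\log}(Z_\Gamma)=\pi_1(\N)$. With our choice of $t_e$, the resulting map $G_{K_\Gamma}\to\pi_1(\N)$ is induced by $F\subset K_\Gamma$.

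Define $\rho$ as the composite $G_F\to\pi_1(\N)\to\pi_1(\M_g)\to\Out(\Pi)$. This gives (1). Property (2) follows by functoriality from the inclusion of the smooth part of the component $v$ into the universal log curve over $Z_\Gamma$.

If $k$ is algebraically closed, comparison with the complex case identifies $\pi_1(\N)\to\pi_1(\M_g)$ with the profinite completion of $D\to\Mod(S)$. A loop around the hyperplane $t_e=0$ corresponds to $T_e$; see \cite[Ch.\ X, \S9 and Ch.\ XV, \S8]{ACG}. Since $G_F\to\pi_1(\N)$ is onto, $\rho$ has image $\overline D$. The substitution $t_e\mapsto z_it_e$ for $e\in E_i$ is injective on $R$ and $H$-equivariant, so it embeds $K_\Gamma$ in $F((z_1))\cdots((z_r))$. This field has Galois group $\widehat\Z^r\times G_F$. The corresponding point of $\N$ is obtained from the generic point by scaling the coordinates in $E_i$ by $z_i$. This gives (3).
\end{proof}

\subsection{Profinite trees and multitwists}\label{sec:trees}

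Let $Q$ be a multicurve on $S$. An open characteristic subgroup $U<\Pi$ determines a finite cover of $S$, and the preimage of $Q$ in this cover has a finite dual graph. The inverse limit of these graphs is a profinite tree $\T_Q$ with an action of $\Pi$. Its vertex set and its edge set are both compact.

Vertices and edges of $\T_Q$ are determined by their stabilizers in $\Pi$ \cite[Prop.\ 1.2]{Mochizuki}. Let $\Aut_Q<\Aut(\Pi)$ be the preimage of the closure in $\Out(\Pi)$ of the stabilizer of $Q$. Then $\Aut_Q$ acts continuously on $\T_Q$, extending the action of $\Pi$. For $Q'\subset Q$ there is a collapsing map $\T_Q\to\T_{Q'}$. It is equivariant for the closed subgroup that lies over the mapping classes preserving both $Q$ and $Q'$.

We use three facts. The first two are due to Zalesskii and Mel'nikov \cite[\S2]{ZM} (see also \cite[\S4.1]{Ribes}) and concern actions that preserve an orientation of the edges.
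\begin{enumerate}
\item[(T1)] The fixed set of a profinite group acting on a profinite tree is empty or connected. In particular it is not a disjoint union of two nonempty closed subgraphs.
\item[(T2)] A finite $2$-group acting on a pro-$2$ tree fixes a vertex.
\item[(T3)] The stabilizers in $\Pi$ of two distinct edges of $\T_Q$ with a common endpoint intersect trivially.
\end{enumerate}
For (T3), pass to a finite cover of the subsurface at the common endpoint in which the two edges give distinct boundary curves and there is a third boundary curve. The two curves are then part of a basis of first homology. So the intersection is finite, and it is trivial because $\Pi$ is torsion-free.

The Dehn twists about the curves of $Q$ give a homomorphism $\widehat\Z^Q\to\Out(\Pi)$, which we write $a\mapsto T^a$. For each vertex $\tilde v$ of $\T_Q$, there is a unique lift $T^a_{\tilde v}\in\Aut_Q$ of $T^a$ that is the identity on the stabilizer $\Pi_{\tilde v}$. It depends continuously on $\tilde v$ and fixes every edge at $\tilde v$. Suppose the oriented edge $\tilde e$ lies over $c\in Q$ and runs from $\tilde v$ to $\tilde w$. Then
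\begin{equation}\label{eqn:twist}
T^a_{\tilde w}=\gamma_{\tilde e}^{\,a_c}\,T^a_{\tilde v},
\end{equation}
where $\gamma_{\tilde e}$ is the generator of the stabilizer of $\tilde e$ determined by the orientations. Reversing $\tilde e$ inverts $\gamma_{\tilde e}$, and $z\gamma_{\tilde e}z^{-1}=\gamma_{z\tilde e}$ for $z\in\Aut_Q$. These formulas hold in the discrete Bass--Serre tree by the definition of a Dehn twist, and they extend by continuity. Every lift of $T^a$ acts trivially on $\Pi\backslash\T_Q$, so it preserves an orientation of $\T_Q$.

\section{Relating $X_\Gamma$ to the components of its reduction}\label{sec:main}

Here we prove Theorem \ref{thm:main}. By Proposition \ref{prop:monodromy}(3), a section gives a group of automorphisms of $\Pi$ that centralizes a lift of a multitwist. We treat the case in which this lift fixes a vertex in \S\ref{sec:centralizer}, and the general case in \S\ref{sec:character}.

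\subsection{The centralizer of a lifted multitwist}\label{sec:centralizer}

The following lemma is a variant of the acylindricity results in \cite{HM} and \cite{WZ}.

\begin{lemma}\label{lem:centralizer}
Let $x\in\Aut_Q$ be a lift of $T^a$, where $a_c\ne0$ for all $c\in Q$. Suppose $x$ fixes a vertex of $\T_Q$, and let $Z<\Aut_Q$ centralize $x$. Assume that $Z$ inverts no edge, or that no $a_c$ lies in $2\widehat\Z$. Then $Z$ fixes a vertex of $\T_Q$.
\end{lemma}

\begin{proof}
The fixed set $\Phi$ of $x$ is $Z$-invariant, and it is connected by (T1). If $\Phi$ has no edges, it is a single vertex and we are done. Otherwise every vertex of $\Phi$ lies on an edge of $\Phi$. Indeed, the set of endpoints is closed, and a nonempty clopen set of vertices disjoint from it would disconnect $\Phi$.

Call a vertex $\tilde v$ of $\Phi$ a \emph{center} if $x=T^a_{\tilde v}$. The centers form a closed $Z$-invariant set. By \eqref{eqn:twist}, no two centers are adjacent. For any vertex $\tilde v$ of $\Phi$, the element $x(T^a_{\tilde v})^{-1}\in\Pi$ fixes all edges of $\Phi$ at $\tilde v$. So by (T3), a vertex that is not a center lies on exactly one edge of $\Phi$.

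Suppose first that every edge of $\Phi$ has a center as an endpoint. Sending each edge to its center is a continuous surjection onto the set of centers. A clopen partition of the centers pulls back to a clopen partition of the edges whose parts share no endpoints. By connectedness there is only one center, and $Z$ fixes it.

Otherwise the edges of $\Phi$ with no center form a nonempty open set. Let $Y$ be any nonempty clopen set of edges inside it. No edge of $Y$ shares an endpoint with another edge of $\Phi$, so by connectedness $Y$ contains all edges of $\Phi$. Since $Y$ was arbitrary, $\Phi$ consists of a single edge $\tilde e$ and its endpoints $\tilde v,\tilde w$.

It remains to show that no $z\in Z$ inverts $\tilde e$. Let $\tilde e$ lie over $c$ and put $\gamma=\gamma_{\tilde e}$. By \eqref{eqn:twist} we have $x=\gamma^bT^a_{\tilde v}=\gamma^{b-a_c}T^a_{\tilde w}$ for some $b\in\widehat\Z$. If $z$ inverts $\tilde e$, then $x=zxz^{-1}=\gamma^{-b}T^a_{\tilde w}$. Hence $a_c=2b$, contrary to the assumption.
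\end{proof}

\subsection{A translation character}\label{sec:character}

We first give a test for having a fixed vertex. Call an element of a profinite group a \emph{$2$-element} if it topologically generates a pro-$2$ group. The \emph{$2$-part} of an element $\sigma$ is the $2$-element $\sigma^\epsilon$, where $\epsilon\in\widehat\Z$ is the identity of the factor $\Z_2$.

Let $U<\Pi$ be open and characteristic. The universal pro-$2$ cover of the finite graph $U\backslash\T_Q$ is a pro-$2$ tree. It is a quotient of $\T_Q$ on which $\Aut_Q$ acts, and its deck group $P_{Q,U}$ is a free pro-$2$ group. The elements of $\Aut_Q$ that act trivially on $U\backslash\T_Q$ act on the cover by deck transformations. This defines a homomorphism $\lambda_{Q,U}$ from an open subgroup of $\Aut_Q$ to $P_{Q,U}$. From (T2) we obtain:
\begin{enumerate}
\item[($*$)] Let $x$ be a $2$-element that lifts a multitwist along $Q$. If $\lambda_{Q,U}(x^m)=1$ for some $m\ge1$, then $x$ fixes a vertex of $U\backslash\T_Q$.
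\end{enumerate}
By compactness, an element that fixes a vertex of $U\backslash\T_Q$ for all small $U$ fixes a vertex of $\T_Q$. Recall also that closed subgroups of free pro-$2$ groups are free. So such a subgroup is isomorphic to $\Z_2$ if its center is nontrivial.

\begin{proposition}\label{prop:localize}
Assume that $E\neq\emptyset$ and that $A$ fixes no half-edge. Let $\rho:G\to\overline D$ be a surjection of profinite groups. Assume that for each $A$-orbit $E_i$ of edges there is a central element $\tau_i\in G$ with $\rho(\tau_i)=\prod_{e\in E_i}T_e$. If a homomorphism $s:G\to\Aut(\Pi)$ lifts $\rho$, then $s(G)$ normalizes a conjugate of $\Pi_v$ for some vertex $v$ fixed by $A$.
\end{proposition}

\begin{proof}
Replace each $\tau_i$ by its $2$-part, and put $\tau=\prod_i\tau_i$. Then $\rho(\tau)$ is the multitwist along $E$ with all exponents equal to $\epsilon\notin2\widehat\Z$. If $s(\tau)$ fixes a vertex of $\T_E$, then so does $s(G)$ by Lemma \ref{lem:centralizer}. The image of this vertex in $\Gamma$ is fixed by $A$ because $\rho$ is onto, and we are done. So assume that $s(\tau)$ fixes no vertex of $\T_E$.

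\medskip
\emph{Step 1: a character of $G$.}
Choose $U_0$ so that $s(\tau)$ fixes no vertex of $U_0\backslash\T_E$. Let $G_0$ be the open normal subgroup of $G$ that acts trivially on this graph, and put $\lambda=\lambda_{E,U_0}\circ s|_{G_0}$. Choose $m\geq 1$ with $\tau^m\in G_0$. By ($*$), $\lambda(\tau^m)$ is a nontrivial central element of $\lambda(G_0)$. Therefore $\lambda(G_0)\cong\Z_2$.

The kernel of $\lambda$ is the kernel of the action of $G$ on the pro-$2$ cover, so it is normal in $G$. The conjugation action of $G$ on $\lambda(G_0)$ fixes $\lambda(\tau^m)$ and is therefore trivial. Since $G/G_0$ is finite, $\lambda$ extends to a homomorphism
\[\chi:G\to\Q_2,\qquad\chi(\tau)\ne0.\]

\medskip
\emph{Step 2: multitwists in the kernel of $\chi$.}
Let $Q\supset E$ be a multicurve. Let $\sigma\in G$ be a $2$-element with $\chi(\sigma)=0$ and $\rho(\sigma)=T^a$ for some $a\in\Z_2^Q$. We claim that
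\begin{enumerate}
\item[(i)] $s(\sigma)$ fixes a vertex of $\T_Q$, and
\item[(ii)] $a_e=0$ for some $e\in E$.
\end{enumerate}
Both $s(\tau)$ and $s(\sigma)$ lift multitwists along $Q$. Let $U\subset U_0$, and let $m$ be sufficiently divisible. The elements $\lambda_{Q,U}(s(\tau)^m)$ and $\lambda_{Q,U}(s(\sigma)^m)$ commute. The natural map $P_{Q,U}\to P_{E,U_0}$ sends them to $\lambda(\tau^m)\neq1$ and $\lambda(\sigma^m)=1$. So they topologically generate a copy of $\Z_2$ on which this map is nontrivial. The map is then injective on this copy, because its target is torsion-free. Hence $\lambda_{Q,U}(s(\sigma)^m)=1$, and (i) follows from ($*$).

Suppose (ii) fails. Discard from $Q$ the curves with $a_c=0$. We still have $Q\supset E$, so (i) applies. By Lemma \ref{lem:centralizer} with $x=s(\sigma)$, the element $s(\tau)$ fixes a vertex of $\T_Q$. It then fixes a vertex of $\T_E$, a contradiction.

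\medskip
\emph{Step 3: the values of $\chi$ on Dehn twists.}
Suppose $\sigma\in\ker\rho$ and $\chi(\sigma)\neq0$. We may replace $\sigma$ by its $2$-part. Then $\chi(\tau^i\sigma^j)=0$ for some $i,j\in\Z_2$ with $i\ne0$, which contradicts (ii). So $\chi$ descends to $\overline D$.

Let $Q\supset E$ be a multicurve. For $a\in\Z_2^Q$, the $2$-part of any preimage of $T^a$ is a $2$-element of $G$ that maps to $T^a$. By (ii), the hyperplane
\[\Big\{a\in\Q_2^Q:\ \sum_{c\in Q}a_c\,\chi(T_c)=0\Big\}\]
lies in the union of the coordinate hyperplanes $\{a_e=0\}$ with $e\in E$. So it equals one of them. Thus there is exactly one $e\in E$ with $\chi(T_e)\ne0$. Moreover $\chi(T_c)=0$ for every other curve $c$ that belongs to $E$ or is disjoint from it. Since $\chi$ is invariant under conjugation, $A$ preserves the edge $e$.

Let $S_v$ be adjacent to $e$. If $S_v$ is a one-holed torus, the chain relation writes $T_e$ as a product of twists about interior curves. If $S_v$ has Euler characteristic at most $-2$, it contains an essential four-holed sphere with $e$ among its boundary curves. The lantern relation then shows that a positive multiple of $\chi(T_e)$ is zero. (See \cite[\S4.4.1, \S5.1.1]{FM} for these relations.) Both cases are impossible, so $S_v$ is a pair of pants.

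If $e$ were a loop, $A$ would fix the third half-edge at its vertex. So $e$ joins two different pairs of pants, whose union along $e$ is a four-holed sphere $S_e$. Since $A$ fixes no half-edge, some element of $A$ inverts $e$.

\medskip
\emph{Step 4: the four-holed sphere.}
Let $\tau_e$ be the element $\tau_i$ that belongs to the orbit $\{e\}$. Put $E'=E\setminus\{e\}$ and $\tau'=\tau\tau_e^{-1}$. Then $\chi(\tau')=0$. By (i), $s(\tau')$ fixes a vertex of $\T_E$ and hence of $\T_{E'}$. The element $\tau'$ is central, and $\rho(\tau')$ is the multitwist along $E'$ with all exponents $\epsilon$. So $s(G)$ fixes a vertex $\tilde u$ of $\T_{E'}$ by Lemma \ref{lem:centralizer}. The components of $S\setminus E'$ are $S_e$ and the remaining $S_v$. It therefore suffices to show that $\tilde u$ does not lie over $S_e$.

Suppose it does, and let $N$ be the stabilizer of $\tilde u$ in $\Aut_E$. Let $\theta:\Pi_{\tilde u}\to\Z/4\Z$ send each of the four positively oriented boundary loops of $S_e$ to $1$. This map is $N$-invariant, so $N/\ker\theta$ is a central extension of $\overline D$ by $\Z/4\Z$.

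Choose an edge $\tilde e$ of $\T_E$ that collapses to $\tilde u$, running from $\tilde v$ to $\tilde w$. Choose $z\in\Aut_E$ that inverts $\tilde e$, and write $\rho(\tau_e)=T^a$. Both $z$ and $T^a_{\tilde v}$ lie in $N$. By \eqref{eqn:twist} their commutator is
\[T^a_{\tilde w}(T^a_{\tilde v})^{-1}=\gamma_{\tilde e}^{\,\epsilon}.\]
Its image under $\theta$ is $2$, because $e$ encloses two boundary curves of $S_e$.

Now choose $\sigma\in G$ with the same image in $\overline D$ as $z$. In $N/\ker\theta$, the elements $s(\sigma)$ and $s(\tau_e)$ differ from $z$ and $T^a_{\tilde v}$ by central elements, so they have the same commutator. But $\sigma$ and $\tau_e$ commute. This contradiction completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\widetilde G_F$ be the pullback of $\Aut(\Pi)$ along $\rho:G_F\to\Out(\Pi)$. By Proposition \ref{prop:monodromy}(1), the extension \eqref{eqn:main} is a pullback of $\widetilde G_F$. If $A$ fixes $v$, the normalizer of $\Pi_v$ in $\widetilde G_F$ is an extension of $G_F$ by $\Pi_v$. Since $\Pi_v$ has trivial center, Proposition \ref{prop:monodromy}(2) identifies this normalizer with $\pi_1(C_v^\circ)$. Hence a section of $C_v^\circ$ splits \eqref{eqn:main}.

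Conversely, suppose \eqref{eqn:main} splits. The splitting persists when $k$ is replaced by its algebraic closure, and by Theorem \ref{thm:vertex} the desired conclusion does not depend on $k$. So assume $k$ is algebraically closed. If $\Gamma$ has no edges, then $X_\Gamma=C_v^\circ$. If $A$ fixes a half-edge at $v$, then $C_v$ has a rational point, so $C_v^\circ$ has a section by \S\ref{sec:sections}.

In the remaining case, Proposition \ref{prop:monodromy}(3) allows us to apply Proposition \ref{prop:localize} to $G=\widehat\Z^r\times G_F$. After conjugation, the resulting lift normalizes $\Pi_v$ for some vertex $v$ fixed by $A$. Its restriction to $G_F$ is a section of $C_v^\circ$. \qed

\section{Euler class computation}\label{sec:euler}

We now prove Theorem \ref{thm:vertex}. By specialization, the main task is to construct one marked curve that has the prescribed symmetry and no section. We begin with an unmarked curve whose Euler class is nonzero and then add marked points generically. In \S\ref{sec:nonzero} and \S\ref{sec:marked} the field $k$ is algebraically closed.

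\subsection{Curves with nonzero Euler class}\label{sec:nonzero}

For $h\geq3$, compare the next lemma with \cite[Cor.\ 1.3.4]{LLSS}.

\begin{lemma}\label{lem:nonzero}
Let $h\ge1$ and let $\ell$ be a prime. Assume that $\ell$ divides $h-1$ or that $h=\ell=2$. There is a projective curve $C$ of genus $h$ over a field $L_0\supset k$ such that $eu(C)\neq0$ and the image of $G_{L_0}$ is open in $\Sp(\Lambda)$.
\end{lemma}

\begin{proof}
We first ignore the condition on the Galois image.

\emph{Genus $1$.} Let $\Omega=k((u))((t))$. The group $G_\Omega\cong\widehat\Z^2$ has generators $\tau,\upsilon$ dual to $t,u$. Let $J/\Omega$ be the Tate curve with parameter $t^\ell$. Its Tate module $\Lambda_J$ has a basis $x,y$ with $\tau x=x$ and $\tau y=y+\ell x$, and $\upsilon$ acts trivially. Define a homomorphism $c:G_\Omega\to\Lambda_J/\ell$ by $c(\tau)=0$ and $c(\upsilon)=y$. The extension \eqref{eqn:ab} for $J$ is $\Lambda_J\rtimes G_\Omega$. The open subgroup
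\[\{(w,\sigma):w\equiv c(\sigma)\bmod\ell\}\]
defines an \'etale cover $C_1\to J$ of genus one, and this subgroup is the extension \eqref{eqn:ab} for $C_1$. Lifts $(w_1,\tau)$ and $(w_2,\upsilon)$ commute only if $\tau w_2=w_2$. This is impossible when $w_2\equiv y\bmod\ell$. So $eu(C_1)\ne0$.

\emph{Genus $h\ge3$.} The curve $C_1$ has a point over $\Omega(u^{1/\ell})$. Since $\ell$ divides $h-1$, it has a line bundle of degree $h-1$. A general section of the square of this bundle defines a smooth double cover of $C_1$ of genus $h$. A splitting of \eqref{eqn:ab} for the cover would push forward to one for $C_1$.

\emph{Genus $2$.} Let $f$ be a sextic with Galois group the symmetric group $\mathfrak S_6$ over a field $L'\supset k$. Consider the curve $y^2=tf(x)$ over $L'((t))$, with Jacobian $J$. A generator $\tau$ of inertia is central in the Galois group and acts by $-1$ on $\Lambda$. So the $\Lambda$-conjugacy classes of lifts of $\tau$ to $\E$ form a torsor under $\Lambda/2\Lambda=J[2]$. The Galois group acts on this torsor by conjugation, and a splitting of \eqref{eqn:ab} would give a fixed point.

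The six Weierstrass points $w_i$ give elements of the torsor, equivariantly. Their differences are the Kummer classes of the points $w_i-w_j$. Since $\tau=-1$, these classes are the elements $w_i-w_j\in J[2]$ themselves. The torsor is therefore the set of sixteen theta characteristics. On it $\mathfrak S_6$ has orbits of sizes $6$ and $10$, so there is no fixed point.

\emph{The Galois image.} For $h=1$, descend $C_1$ to a subfield $L_0\subset\Omega$ that is finitely generated over $k$. The Euler class is still nonzero, and the Galois image is open because the $j$-invariant is transcendental over $k$. For $h\ge2$, let $B$ be the smooth connected variety of genus $h$ curves with a basis of $H^0(\omega^{\otimes3})$. The generic curve over $L_0=k(B)$ has Galois image $\Sp(\Lambda)$. Its Euler class is nonzero by Lemma \ref{lem:special} and the examples above.
\end{proof}

\subsection{Adding marked points}\label{sec:marked}

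\begin{proposition}\label{prop:marked}
Let a finite group $A$ act on a finite set $\Sigma$ with orbits of sizes $n_1,\dots,n_m\ge2$, and let $h\ge0$ satisfy $2h-2+|\Sigma|>0$. Assume that $h\ge2$ or that $\gcd(2h-2,n_1,\dots,n_m)>1$. Then there are a field $L\supset k$, a surjection $G_L\to A$, a projective curve $C/L$ of genus $h$, and a $G_L$-equivariant injection $\Sigma\to C(\overline L)$ such that $C\setminus\Sigma$ has no section.
\end{proposition}

\begin{proof}
If $h=0$, let $C$ be a conic without rational points over $L_0=k(u,t)$. If $h\ge1$, take $\ell$ and $C/L_0$ as in Lemma \ref{lem:nonzero}. For $h=1$ we choose $\ell$ to divide every $n_j$.

Let $L_1=L_0(y_a:a\in A)^A$, where $A$ permutes the variables regularly. Then $G_{L_1}$ surjects onto $A$. The map $G_{L_1}\to G_{L_0}$ splits, because $L_1$ embeds in an iterated Laurent series field over $L_0$. So the stated properties of $C$ persist over $L_1$.

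Regard $\Sigma$ as a finite \'etale $L_1$-scheme, and let $W$ be the $L_1$-variety of maps $\Sigma\to C$. Its base change $\overline W$ to $\overline L_1$ is $\overline C^{\,\Sigma}$. The constant maps give a morphism $\delta:C\to W$. Put $L=L_1(W)$. The generic point of $W$ is an equivariant injection $\Sigma\to C(\overline L)$. Suppose that its complement $Y\subset C_L$ has a section.

\medskip
\emph{Genus $0$.} All $n_j$ are even. Let $\alpha\in\Br(L_1)$ be the class of $C$, which has order two. The kernel of $\Br(L_1)\to\Br(L)$ is the image of the boundary map $\Pic(\overline W)^{G_{L_1}}\to\Br(L_1)$. By naturality under $\delta$, this map sends an invariant multidegree $(c_i)_{i\in\Sigma}$ to $(\sum c_i)\alpha$. The sum is even, so the kernel is trivial and $\alpha_L\ne0$.

On the other hand $\Pic(Y)$ is finite, so the Kummer sequence gives $H^2(Y;\mu_\infty)\hookrightarrow\Br(Y)$. The class $\alpha_L\in H^2(G_L;\mu_\infty)$ dies in $\Br(Y)$. It therefore dies in $H^2(\pi_1(Y);\mu_\infty)$, which injects into $H^2(Y;\mu_\infty)$. Pulling back along the section gives $\alpha_L=0$, a contradiction. (This use of the Brauer group is standard; compare \cite{Stix}.)

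\medskip
\emph{Genus $h\ge1$: a map of extensions.}
Let $\E$ be the extension \eqref{eqn:ab} for $C/L_1$. The section gives homomorphisms $G_L\to\pi_1(C_{L_1})\to\E$ over $G_{L_1}$.

Let $I<G_L$ be an inertia group of a prime divisor of $W$. It maps into $\Lambda$. Since $k$ contains all roots of unity, $I$ is centralized by its decomposition group, whose image in $G_{L_1}$ is open. No nonzero vector of $\Lambda$ has open stabilizer, so $I$ maps to zero. By purity of the branch locus, $G_L\to\E$ factors through $\pi_1(W)$.

On geometric fundamental groups we obtain a $G_{L_1}$-equivariant map $\Lambda^\Sigma\to\Lambda$. An endomorphism of $\Lambda$ that commutes with an open subgroup of $\Sp(\Lambda)$ is a scalar. So this map is
\[(x_i)_{i\in\Sigma}\mapsto\sum_i c_ix_i,\]
where the $c_i\in\Z_\ell$ are constant on $A$-orbits. Put $\kappa=\sum_ic_i$. Composing with $\delta_*:\pi_1(C_{L_1})\to\pi_1(W)$ gives a map of extensions
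\[
\begin{array}{ccccccccc}
1&\to&\Lambda&\to&\E&\to&G_{L_1}&\to&1\\
&&\phantom{\scriptstyle\kappa}\big\downarrow{\scriptstyle\kappa}&&\big\downarrow&&\big\|&&\\
1&\to&\Lambda&\to&\E&\to&G_{L_1}&\to&1.
\end{array}
\]
As in \cite{CT}, it follows that $eu(C)=\kappa\,eu(C)$. Since $eu(C)\neq0$, the element $1-\kappa$ is not a unit of $\Z_\ell$. That is,
\begin{equation}\label{eqn:kappa}
\sum_{i\in\Sigma}c_i\equiv1\pmod\ell.
\end{equation}
For $h=1$ this is a contradiction, because $\ell$ divides the size of each orbit.

\medskip
\emph{Genus $h\ge2$: a cup product.}
By \eqref{eqn:kappa}, some $c_i$ is a unit. The orbit of $i$ contains an element $j\ne i$, and $c_j=c_i$. Choose linearly independent classes $a,b\in H^1(\overline C;\mathbb F_\ell)$ with $a\cup b=0$. Their product also vanishes in $H^2(\Pi_C;\mathbb F_\ell)$. Pull it back along the homomorphism $G_{\overline L_1(W)}\to\Pi_C$ given by the section. We find that
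\[\xi=\Big(\sum_{p\in\Sigma}c_p\,\mathrm{pr}_p^*a\Big)\cup\Big(\sum_{q\in\Sigma}c_q\,\mathrm{pr}_q^*b\Big)\in H^2(\overline W;\mathbb F_\ell)\]
vanishes at the generic point of $\overline W$. The Brauer group of $\overline W$ injects into that of its function field. So by the Kummer sequence, $\xi$ is the reduction of the $\ell$-adic class of a divisor.

This divisor is defined over a finite extension of $L_1$. Consider the K\"unneth component of its class in $H^1(\overline C;\Z_\ell)^{\otimes2}$ for the factors $i$ and $j$. It is invariant under an open subgroup of $\Sp(\Lambda)$, so it is a multiple of the symplectic tensor. Modulo $\ell$ it therefore has rank $0$ or $2h$. But the corresponding component of $\xi$ is $c_ic_j(a\otimes b-b\otimes a)$, which has rank $2$. This is a contradiction, since $h\ge2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vertex}}

Each orbit of half-edges at $v$ gives a divisor of degree $n_j$ on $C_v$, and the canonical divisor has degree $2h-2$. A curve of genus at most one with a divisor of degree one has a rational point, by Riemann--Roch. So (c) implies (b). By \S\ref{sec:sections}, (b) implies (a).

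Suppose that (a) holds and (c) fails. We may assume $k$ is algebraically closed. For each vertex $w$, let $\Sigma_w$ be the set of half-edges at $w$. Proposition \ref{prop:marked}, applied to $\Sigma_v$, gives a surjection $G_L\to A$ and a marked curve $C/L$ such that $C\setminus\Sigma_v$ has no section. This remains true over $L((x))$.

We complete $C$ to a stable curve of type $\Gamma$ over $L((x))$. Choose a vertex $w$ in each $A$-orbit other than $\{v\}$, and a curve $C'_w$ over $k$ whose genus is that of $w$. Let $L_w/L$ be the finite extension that corresponds to the stabilizer of $w$, so that $\Sigma_w$ is a finite \'etale $L_w$-scheme. The $L_w$-variety of maps $\Sigma_w\to C'_w$ is smooth and geometrically irreducible, and a constant map is a rational point of it. So its $L_w((x))$-points are Zariski dense, and one of them is an embedding. Glue $C$, these marked curves, and their Galois conjugates according to $\Gamma$. The result is a point of $Z_\Gamma$ over $L((x))$.

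This point lifts to $\N$, because the fiber of $\N$ over it is a dense open subset of a vector space. It lifts further to the smooth connected variety $B\to\N$ that parametrizes bases of $H^0(\omega^{\otimes3})$. The field $k(B)$ contains $F$, so by (a) the punctured component $v$ has a section over $k(B)$. By Lemma \ref{lem:special}, $C\setminus\Sigma_v$ has a section over $L((x))$. This contradiction shows that (a) implies (c). \qed

\end{document}
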